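# A direct proof of the route to chaos in routing games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chotibut, Falniowski, Misiurewicz and Piliouras described multiplicative weights in a two-route congestion game at large demand. A symmetric game settles on a 2-cycle of nearly worst social cost, every asymmetric game becomes chaotic, and time averages always converge to equilibrium. The known proof rests on five general theorems about interval maps. We give a two-page proof that uses only calculus and compactness. The same arguments cover the extensions to many routes, monomial costs, heterogeneous users and atomic games.

## 1. The theorem

A demand $N$ is split between two routes in proportions $x$ and $1-x$. The routes cost $\alpha Nx$ and $\beta N(1-x)$, where $\alpha,\beta>0$. The social cost is $SC(x)=N^2(\alpha x^2+\beta(1-x)^2)$.

Multiplicative weights with learning rate $\epsilon\in(0,1)$ multiplies each proportion by $e^{-\lambda\cdot\text{cost}}$ and normalizes, where $\lambda=\log\frac1{1-\epsilon}$. This gives the following map of $[0,1]$:
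$$
f(x)=f_{a,b}(x)=\frac{x}{x+(1-x)e^{a(x-b)}},\qquad a=\lambda(\alpha+\beta)N,\quad b=\frac{\beta}{\alpha+\beta}.
$$
The fixed point $b$ is both the Nash equilibrium and the social optimum.

Call a continuous map of a compact metric space **chaotic** if it has all three of the following properties.

- *All periods.* It has a periodic point of every least period $n\ge1$.
- *Li–Yorke chaos.* There is an uncountable set in which the orbits of any two distinct points have distance with $\liminf=0$ and $\limsup>0$.
- *Positive topological entropy.* A set is $(n,\delta)$-separated if the orbits of any two of its points are at least $\delta$ apart at some time $0\le k<n$. The entropy is the supremum over $\delta>0$ of the upper exponential growth rate, in $n$, of the largest size of such a set.

**Theorem 1** ([1], building on [2]). *Let $a>0$ and $0<b<1$, and consider the orbits $x_n=f^n(x_0)$ with $0<x_0<1$.*

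**(A)** *Every orbit satisfies $\frac1T\sum_{n<T}x_n\to b$, although $b$ is repelling when $a>2/(b(1-b))$.*

**(B)** *Let $b=\frac12$. If $a\le8$, every orbit converges to $\frac12$. If $a>8$, there is an attracting 2-cycle $\{\sigma_a,1-\sigma_a\}$ with $0<\sigma_a<\frac12$. It attracts every orbit except countably many, which land on $\frac12$.*

**(C)** *Fix $\alpha=\beta$, $\epsilon$ and $\delta>0$. For all large $N$ and all but those countably many orbits, the time-average social cost converges to a limit greater than $\max SC-\delta$.*

**(D)** *If $b\ne\frac12$, there is $a_b$ such that $f$ is chaotic for every $a\ge a_b$.*

This collects Theorems 3.3, 3.6, 3.8 and 5.1 and Corollaries 3.9 and 6.3 of the arXiv version of [1]. The extensions in its Appendices B–E are proved in Section 4.

## 2. Previous proofs and what is new

Palaiopanos, Panageas and Piliouras [3] proved cycling and chaos in particular games. The shortest proofs of (A), (B) and (D) that I know are those in [2], with the entropy statement added in [1]. I refer to the arXiv versions.

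- For (A), one constructs an absorbing interval and estimates a closed formula for $f^n$ on it.
- For (B), one shows that the reflected map $1-f$ has no 2-cycle in that interval. One then applies Sharkovsky's theorem [9] and the convergence theorem for interval maps without 2-cycles [10]. A separate analysis counts the fixed points of $1-f$.
- For (D), a short computation finds $x$ with $f^3(x)<x<f(x)$, or the reverse inequalities. The theorem of Li, Misiurewicz, Pianigiani and Yorke [11] gives period three. The theorems of Sharkovsky [9], Li and Yorke [12], and Misiurewicz [13] then give the three properties.

Later work extends these results to other regularizers [4], heterogeneous populations [5] and adaptive learning rates [6]. The last of these uses symbolic dynamics, after constructing absorbing and turbulent sets. The 2026 treatment of symmetric monomial costs in [7] still invokes the theorem on maps without 2-cycles. The 2026 paper [8] refers to [1, 2] for chaos and time averages.

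**What is new is the proof. It quotes no result from dynamics and no lemma from these papers.**

1. Part (A) follows from a sign comparison, with no absorbing interval. The same comparison works for any number of routes and replaces Appendix B.2 of [1].
2. Part (B) follows from one inequality: in logit coordinates, the distance to the 2-cycle decreases. This treats $a\le8$ and $a>8$ together.
3. Part (D) does not go through period three. For large $a$, the map is monotone and expanding on a fixed interval around the equilibrium, and orbits can leave this interval for one step and return. Each of the three properties then takes a few lines. The general theorems need more work because they can assume neither monotonicity nor expansion.

Several ingredients are borrowed. The logit coordinate is standard [4, 8], and the telescoping sum is from [2]. The covering pattern in (D) is that of [12], and an expanding fixed point to which orbits return is Marotto's snap-back repeller [14]. The limit-point step in (B) is the usual Lyapunov–LaSalle argument.

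## 3. Proof of Theorem 1

Let $L(x)=\log\frac{x}{1-x}$. The definition of $f$ says that
$$L(f(x))=L(x)-a(x-b).\tag{1}$$
Use $z=L(x)-L(b)\in\mathbb R$ as a coordinate on $(0,1)$, and write $\varphi(z)=x-b$. Then $f$ becomes
$$F(z)=z-a\varphi(z).$$

Call a function $\varphi$ **admissible** if it is $C^1$, $\varphi(0)=0$, $\varphi'>0$, and its range is a bounded interval $(-\ell,r)$. Our $\varphi$ is admissible, with $\varphi'=x(1-x)$, $\ell=b$ and $r=1-b$.

### (A) Time averages

**Lemma 2.** *Suppose $z_{n+1}=z_n-d_n$, where $z_nd_n\ge0$ and $|d_n|\le M$. Then $\frac1T\sum_{n<T}d_n\to0$.*

*Proof.* Since $z_n$ and $d_n$ have the same sign, $|z_{n+1}|\le\max(|z_n|,M)$. So $(z_n)$ is bounded, and hence so is $\sum_{n<T}d_n=z_0-z_T$. ∎

For any admissible $\varphi$, the lemma applies with $d_n=a\varphi(z_n)$. In our case $d_n=a(x_n-b)$, which gives the convergence in (A). Also $F'(0)=1-ab(1-b)$, which is less than $-1$ when $a>2/(b(1-b))$. ∎

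### (B) The symmetric game

Here $\varphi(z)=\frac12\tanh\frac z2$ is odd, and it is strictly concave for $z>0$. So $\varphi(z)/z$ decreases strictly from $\frac14$ to $0$ on $(0,\infty)$. If $a>8$, let $s$ be the unique positive root of $a\varphi(s)=2s$. If $a\le8$, let $s=0$. In both cases $F(\pm s)=\mp s$.

Let $z>0$ and $z\ne s$. Since $\varphi(z)$ increases and $\varphi(z)/z$ decreases, $a\varphi(z)$ lies strictly between $2s$ and $2z$. The midpoint of these two numbers is $z+s$, so
$$|F(z)+s|=|z+s-a\varphi(z)|<|z-s|.$$
Let $D(z)=\big||z|-s\big|$ be the distance from $z$ to $\{s,-s\}$. As $F$ is odd, we have shown that
$$D(F(z))\le D(z),\quad\text{with equality only for } z\in\{0,s,-s\}.\tag{2}$$

Along an orbit, $D(z_n)$ therefore decreases to a limit $d$. If $d=0$, the orbit converges to $\{s,-s\}$.

Suppose $d>0$. The orbit is bounded, so it has a limit point $z^*$, and $D(F(z^*))=D(z^*)=d$. By (2), $z^*=0$ and $s=d>0$. Choose $n$ with $|z_n|<s$. Then $s-|z_n|=D(z_n)\ge s$, so $z_n=0$.

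Thus every orbit converges to $\{s,-s\}$ or lands on $0$. Only countably many land on $0$, because $F'=1-ax(1-x)$ has at most two zeros, so $F$ is at most three-to-one.

Finally, if $s>0$, concavity gives $0<a\varphi'(s)<a\varphi(s)/s=2$. Hence $|F'(\pm s)|<1$ and the cycle is attracting. In the coordinate $x$ it is $\{\sigma_a,1-\sigma_a\}$, with $\sigma_a=1/(1+e^s)$. ∎

### (C) Social cost

For $a\ge9$ we have $\tanh(a/16)>\frac12$, which says that $a\varphi(z)>2z$ at $z=a/8$. Hence $s>a/8$ and $\sigma_a<e^{-a/8}$.

Since $SC(x)=\alpha N^2(1-2x(1-x))$, along every orbit attracted to the cycle we have
$$\max SC-SC(x_n)\longrightarrow2\alpha N^2\sigma_a(1-\sigma_a)<2\alpha N^2e^{-\lambda\alpha N/4}.$$
The time averages have the same limit, and the bound tends to $0$ as $N\to\infty$. ∎

### (D) Chaos

A step of $F$ to the right has length less than $a\ell$, while a step to the left can have length almost $ar$. If $\ell<r$, a long step to the left cannot be undone in one step. This is the only use of asymmetry.

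**Proposition 3.** *Let $\varphi$ be admissible with $\ell\ne r$. For all large $a$, the map $F(z)=z-a\varphi(z)$ is chaotic on a compact forward-invariant set, with entropy at least $\log\frac{1+\sqrt5}2$.*

*Proof.* Replacing $z$ by $-z$ if necessary, assume $\ell<r$. Fix $R>0$ with $\varphi(R)>\ell$, put $J=[-R,R]$, and let
$$a\ \ge\ \max\left\{\frac{3}{\min_J\varphi'},\ \frac{2R}{\varphi(R)-\ell}\right\}.\tag{3}$$

The first bound gives $F'\le-2$ on $J$. Since $F(0)=0$, it follows that
$$|F(z)|\ge2|z|\quad\text{on }J,\tag{4}$$
that $F(-R)>R$, and that $w:=F(R)<-R$. The second bound gives
$$F(w)<w+a\ell=R-a(\varphi(R)-\ell)\le-R.$$
So, as $z$ runs from $w$ to $-R$, the value $F(z)$ passes from strictly below $J$ to strictly above $J$. Hence the compact set
$$K=\{z\in[w,-R]:F(z)\in J\}$$
lies at a distance $\delta>0$ from $J$, and
$$F(K)=J,\qquad F(J)=[w,F(-R)]\supset J\cup K.\tag{5}$$
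All the orbits constructed below lie in the compact set of points whose orbits stay in $J\cup K$.

*All periods.* The point $0$ is fixed. Let $n\ge2$, and let $g:F(J)\to J$ be the continuous inverse of $F|_J$. The iterate $g^{n-1}$ takes values in $J$, so $F-g^{n-1}$ is negative at $w$ and positive at $-R$. It therefore vanishes at some $p\in(w,-R)$, and the orbit of $p$ is
$$p\mapsto g^{n-1}(p)\mapsto\dots\mapsto g(p)\mapsto p.$$
Here $p\in K$ and the intermediate points lie in $J$, so the least period is $n$.

*Prescribing the visits to $K$.* Let $A$ be a set of nonnegative integers, no two of them consecutive. We claim that some point $z_A$ has its orbit in $K$ at the times in $A$, and in $J$ at all other times.

To meet these conditions up to time $T$, choose the point at time $T$ and take successive preimages using (5). The starting points that work up to time $T$ thus form a nonempty compact set. These sets decrease with $T$, so they have a common point $z_A$.

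*Entropy.* The points $z_A$ with $A\subset\{0,\dots,n-1\}$ form an $(n,\delta)$-separated set. The numbers of such sets $A$ are the Fibonacci numbers $2,3,5,\dots$, which gives the stated bound.

*Li–Yorke chaos.* For $0\le t<1$, take $A_t=\{k^2+\lfloor tk\rfloor:k\ge1\}$. Its $k$-th element lies in $[k^2,k^2+k)$.

If $t\ne t'$, the $k$-th elements differ for all large $k$. So the orbits of $z_{A_t}$ and $z_{A_{t'}}$ are at least $\delta$ apart infinitely often.

On the other hand, both orbits stay in $J$ from time $k^2+k$ to time $k^2+2k$. By (4), both are within $2^{-k}R$ of $0$ at time $k^2+k$. So the points $z_{A_t}$ form the required uncountable set. ∎

On a compact set, a continuous injective change of coordinates is uniformly continuous in both directions. It therefore preserves all three properties. They also pass from an invariant subset to the whole space. Since $\ell\ne r$ exactly when $b\ne\frac12$, this proves (D) and completes the proof of Theorem 1. ∎

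For $b<\frac12$ we may choose $R$ by $\varphi(R)=\frac12$, and symmetrically for $b>\frac12$. Then (3) gives a threshold $a_b$ that is **continuous in $b\ne\frac12$**. We use this for atomic games below.

## 4. The extensions

The reductions to one dimension in this section follow [1]. All initial proportions are assumed positive.

**Regret.** The mean cost per user is
$$SC(x)/N=(\alpha+\beta)N\big[(x-b)^2+b(1-b)\big].$$
By (A), the time-average cost of either route tends to $(\alpha+\beta)Nb(1-b)$. So the time-average regret against the best fixed route is
$$(\alpha+\beta)N\cdot\frac1T\sum_{n<T}(x_n-b)^2+o(1).$$

**Monomial costs.** Let the routes cost $\alpha(Nx)^p$ and $\beta(N(1-x))^p$, with $p\ge1$. Then (1) holds with $a=\lambda(\alpha+\beta)N^p$ and with $x-b$ replaced by
$$P(x)=(1-b)x^p-b(1-x)^p.$$
Let $x^*$ be the zero of $P$ in $(0,1)$. Put $z=L(x)-L(x^*)$ and $\varphi(z)=P(x)$. This $\varphi$ is admissible with range $(-b,1-b)$.

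By Lemma 2, the time average of the difference between the two costs tends to $0$. By Proposition 3, the map is chaotic for all large $N$ when $\alpha\ne\beta$.

**Many routes.** Let route $i\in\{1,\dots,m\}$ carry the proportion $x_i$ and cost $\alpha_iNx_i$. For any $i,j$, one step changes
$$z=\log\frac{\alpha_ix_i}{\alpha_jx_j}\qquad\text{to}\qquad z-\lambda N(\alpha_ix_i-\alpha_jx_j).$$
The subtracted term is bounded and has the sign of $z$. By Lemma 2, the time averages satisfy $\alpha_i\bar x_i-\alpha_j\bar x_j\to0$. Dividing by $\alpha_j$ and summing over $j$ gives
$$\bar x_i\longrightarrow\frac{1/\alpha_i}{\sum_j1/\alpha_j},$$
which is the equilibrium flow.

For chaos, let $\alpha_1$ be the largest coefficient and put $\beta=(\sum_{j\ge2}1/\alpha_j)^{-1}$. Consider the segment given by $x_1=x$ and $x_j=\beta(1-x)/\alpha_j$ for $j\ge2$. On it, all routes $j\ge2$ have the same cost $\beta N(1-x)$. So the segment is invariant and carries the two-route dynamics with coefficients $\alpha_1,\beta$.

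We have $\beta<\alpha_1$ unless $m=2$ and $\alpha_1=\alpha_2$. Outside that case, (D) gives chaos for all large $N$.

**Heterogeneous users.** Consider finitely many groups using two routes. Group $i$ has population share $\eta_i$ and rate $\lambda_i>0$, and sends the proportion $x^i$ to the first route. Put $X=\sum_i\eta_ix^i$ and $a=(\alpha+\beta)N$. One step subtracts $a\lambda_i(X-b)$ from $L(x^i)$. Hence $L(x^i_n)=L(x^i_0)+\lambda_iz_n$, where $z_0=0$ and
$$z_{n+1}=z_n-a\varphi(z_n),\qquad \varphi(z)=\sum_i\eta_iL^{-1}\big(L(x_0^i)+\lambda_iz\big)-b.$$
After its zero is translated to the origin, $\varphi$ is admissible with range $(-b,1-b)$. Lemma 2 shows that the time average of $X$ tends to $b$, as stated in [1]. Proposition 3 also gives chaos for large $N$ when $b\ne\frac12$ (compare [5]).

**Atomic games.** If $N$ agents start from a common mixed strategy, they continue to share one, and route $i$ has expected cost $\alpha_i(1+(N-1)x_i)$. With two routes the update is $f_{a_N,b_N}$, where
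$$a_N=\lambda(\alpha_1+\alpha_2)(N-1),\qquad b_N=\frac{\alpha_2N-\alpha_1}{(\alpha_1+\alpha_2)(N-1)}.$$

If $\alpha_1\ne\alpha_2$, then $a_N\to\infty$ and $b_N\to\alpha_2/(\alpha_1+\alpha_2)\ne\frac12$. Continuity of $a_b$ gives chaos for all large $N$.

If $\alpha_1=\alpha_2=\alpha$, then $b_N=\frac12$, and the expected social cost is $\alpha N^2-2\alpha N(N-1)x(1-x)$. As in (C), on the 2-cycle its gap from the worst value $\alpha N^2$ tends to $0$. Yet the price of anarchy is at most $1+1/N$: at a Nash equilibrium each agent pays at most the mean $\alpha(N+1)/2$ of its two options, while the optimal social cost is at least $\alpha N^2/2$.

With $m\ge3$ identical routes, the constant term of the cost cancels on normalizing. The many-route result then applies with $N-1$ in place of $N$.

**Shrinking learning rates.** The map $f$ depends on $\lambda$ and $N$ only through $\lambda N$. So (A), (B) and (D) apply to any sequence of shrinking rates if the demand grows so as to keep this product fixed.

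## 5. Remark: period three with an explicit threshold

A reader who prefers to quote the theorems about period three can still shorten the argument of [2]. The intermediate value theorem replaces [11], and the threshold becomes explicit. By the symmetry $x\mapsto1-x$, assume $b<\frac12$.

**Proposition 4.** *The map $f_{a,b}$ has a point of least period three whenever*
$$a\ \ge\ \frac{2(1-b)}{b(1-2b)}\,\log\frac{5-6b}{1-2b}.$$

*Proof.* Let $u=b/(2-2b)<b$. Then $0<3b-u<1$, and
$$b-u=\frac{b(1-2b)}{2(1-b)},\qquad L(3b-u)-L(u)=\log\frac{5-6b}{1-2b}.$$
By (1), the hypothesis says that $f(u)\ge3b-u$. So $x+f(x)+f^2(x)$ vanishes at $0$ and exceeds $3b$ at $u$. It therefore equals $3b$ at some $p\in(0,u)$. Applying (1) three times gives $f^3(p)=p$, and $f(p)\ne p$ because $0<p<b$. ∎
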